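\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz products modulo finite rank]{A Short Proof of the Le--Thilakarathna Theorem on Toeplitz Products Modulo Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Thilakarathna proved that for polynomial symbols, and more generally for finite sums of quasihomogeneous symbols whose convolutions $F_j\diamond G_j$ exist, the operator $\sum_j T_{F_j}T_{G_j}-T_H$ on the Bergman space has finite rank exactly when $H=\sum_j F_j\diamond G_j$. Their argument depends on Luecking's finite rank theorem. We give a short self-contained proof, in which the required case of Luecking's theorem follows from one matrix identity, the Riemann--Lebesgue lemma and Liouville's theorem.
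\end{abstract}

\maketitle

\section{Introduction}

Write $dA$ for area measure on the unit disk $\D$, scaled to have total mass one, and put $L^1=L^1(\D,dA)$. The holomorphic functions in $L^2(\D,dA)$ form the Bergman space, in which the set $\Pol$ of holomorphic polynomials is dense. A symbol $f\in L^1$ determines a Toeplitz operator, which sends $p\in\Pol$ to the holomorphic function
\begin{equation}\label{E:def}
(T_fp)(z)=\int_\D\frac{f(w)p(w)}{(1-z\bar w)^2}\,dA(w)
=\sum_{\ell=0}^\infty(\ell+1)z^\ell\int_\D f(w)p(w)\bar w^\ell\,dA(w).
\end{equation}
For bounded $f$, this is the orthogonal projection of $fp$ onto the Bergman space.

Brown and Halmos \cite{BH} determined when two Toeplitz operators on the Hardy space have a Toeplitz product. Ahern and \v{C}u\v{c}kovi\'c \cite{AC} and Ahern \cite{Ah} found the Bergman space counterpart for bounded harmonic symbols, and Ding, Qin and Zheng \cite{DQZ} studied such products modulo finite rank operators. Louhichi, Strouse and Zakariasy \cite{LSZ} treated \emph{quasihomogeneous} symbols, that is, those of the form $\phi(r)e^{im\theta}$ with $m\in\mathbb Z$. Le and Thilakarathna \cite{LT} then introduced a convolution $\diamond$ of such symbols, recalled in Definition \ref{D:diamond}, and showed that it describes sums of Toeplitz products modulo finite rank. Our purpose is to give a simpler proof of their result.

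\begin{remark}\label{R:rank}
As in \cite{LT}, an operator on $\Pol$ has finite rank if it maps $\Pol$ onto a finite dimensional space. No boundedness is assumed. We also allow \emph{nearly integrable} symbols, meaning that $z^Mf\in L^1$ for some integer $M\ge0$. The operators below are then defined by \eqref{E:def} on $z^M\Pol$ for large $M$, and finite rank refers to the image of this subspace. Since $z^M\Pol$ has finite codimension in $\Pol$, the choice of $M$ is immaterial, and the two conventions agree when both apply.
\end{remark}

The following statement contains both Theorem A of \cite{LT} and its general form \cite[Theorem 2.10(b)]{LT}.

\begin{theoremA}
For $1\le j\le N$, let $F_j$ and $G_j$ be polynomials in $z$ and $\bar z$ or, more generally, finite sums of nearly integrable quasihomogeneous functions for which $F_j\diamond G_j$ is defined. Put $h=\sum_{j=1}^NF_j\diamond G_j$. For $H\in L^1$, the operator
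\[S=\sum_{j=1}^NT_{F_j}T_{G_j}-T_H\]
has finite rank if and only if $H=h$ almost everywhere. In particular, such an $H$ exists if and only if $h\in L^1$.
\end{theoremA}

The second main result of \cite{LT} is a consequence.

\begin{theoremB}
Suppose that $P_j,Q_j\in\C[z,z^{-1}]$ for $1\le j\le N$ and that $H\in L^1$. The operator $\sum_{j}T_{P_j}T_{\overline{Q}_j}-T_H$ has finite rank precisely when $H$ agrees almost everywhere on $\D$ with a differentiable function $W$ on $\C\setminus\{0\}$ such that
\begin{equation}\label{E:system}
\begin{gathered}
\frac{\partial W}{\partial z}=\sum_{j=1}^NP_j'(z)\,\overline{Q_j(1/\bar z)},\qquad
\frac{\partial W}{\partial\bar z}=\sum_{j=1}^NP_j(1/\bar z)\,\overline{Q_j'(z)},\\
W(1)=\sum_{j=1}^NP_j(1)\,\overline{Q_j(1)}.
\end{gathered}
\end{equation}
\end{theoremB}

When all the $F_j$ vanish, Theorem A says that an integrable symbol whose Toeplitz operator has finite rank is zero. Every proof must therefore establish this fact, and it is the difficult part of the theorem. In \cite{LT} it is quoted from Luecking \cite{Lu}.

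We know of two earlier methods for proving it. Luecking's method, also presented in \cite[Section 3]{Ro}, turns the vanishing of minors into identities for a product measure in several variables. It then divides antisymmetric polynomials by the Vandermonde determinant and applies the Stone--Weierstrass theorem on a quotient by the symmetric group. Borichev and Rozenblum \cite{BR}, working on the Fock space, test the operator on exponentials and use the decay of a Fourier transform and its derivatives. They compare two Wronskians with volumes of convex bodies, bound the product by Santal\'o's inequality, apply Liouville's theorem, and finish with the Wronskian criterion for linear dependence and an induction on the rank.

Our argument is closest to \cite{BR}. The use of exponentials, Fourier decay and Liouville's theorem is found there, and it builds on work of Bauer and Le \cite{BL} and on a rank one argument that \cite{BR} attributes to Berger and Coburn, after an idea of Rochberg. Our contribution is to multiply the exponentials by a pair of dual bases. This gives a matrix function with
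\[\Phi(s,t)=\Phi(s,0)\,\Phi(0,t),\qquad \Phi(0,0)=I,\]
and taking determinants treats every rank in the same way as rank one. No symmetric polynomials, Wronskians, convex geometry or induction are needed. The remaining steps are direct calculations, which follow \cite{LT} in substance and are given in full. The only theorems we quote are the Weierstrass approximation theorem, the Riemann--Lebesgue lemma and Liouville's theorem.

Section 2 recalls the convolution and proves Theorem A. Theorem B is deduced in Section 3, and Section 4 gives two illustrations.

\section{Toeplitz products modulo finite rank}

We start with the definition from \cite{LT}. If $\phi(r)e^{im\theta}$ is nearly integrable, then the Mellin transform $\widehat\phi(\zeta)=\int_0^1\phi(r)r^{\zeta-1}\,dr$ exists for large $\operatorname{Re}\zeta$. By the Weierstrass theorem, it determines $\phi$ almost everywhere.

\begin{definition}\label{D:diamond}
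Let $f=\phi(r)e^{im\theta}$ and $g=\psi(r)e^{in\theta}$ be nearly integrable. Then $f\diamond g$ is the nearly integrable function $\omega(r)e^{i(m+n)\theta}$, if there is one, such that
\begin{equation}\label{E:diamond}
\widehat\omega(\zeta)=(\zeta-m+n)\,\widehat\phi(\zeta+n)\,\widehat\psi(\zeta-m)
\quad\text{for large }\operatorname{Re}\zeta.
\end{equation}
The operation is extended bilinearly to finite sums, provided that it is defined for each pair of terms.
\end{definition}

\begin{example}\label{X:monomials}
Let $f=z^a\bar z^c$ and $g=z^d\bar z^b$ with integer exponents. With $\xi=\zeta+c+d$, the right side of \eqref{E:diamond} is
\[\frac{\xi-a-b}{(\xi+a-b)(\xi+b-a)}=
\begin{cases}
\dfrac1{a-b}\Big(\dfrac{a}{\xi+a-b}-\dfrac{b}{\xi+b-a}\Big),&a\ne b,\\[3mm]
\dfrac1\xi-\dfrac{2a}{\xi^2},&a=b.
\end{cases}\]
The Mellin transforms of $r^\alpha$ and $r^\alpha\log r$ are $(\zeta+\alpha)^{-1}$ and $-(\zeta+\alpha)^{-2}$. Hence
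\begin{equation}\label{E:monomials}
(z^a\bar z^c)\diamond(z^d\bar z^b)=z^d\bar z^c\,h_{a,b},\qquad
h_{a,b}=\begin{cases}
\dfrac{az^{a-b}-b\bar z^{\,b-a}}{a-b},&a\ne b,\\[2mm]
1+a\log|z|^2,&a=b.
\end{cases}
\end{equation}
In particular, $F\diamond G$ is defined for all polynomials $F,G$ in $z$ and $\bar z$.
\end{example}

We now come to the main step, the case of Luecking's theorem that concerns integrable symbols.

\begin{proposition}\label{P:rank}
If $u\in L^1$ and $T_u$ has finite rank, then $u=0$ almost everywhere.
\end{proposition}

\begin{proof}
For entire functions $f,g$, put $B(f,g)=\int_\D uf\bar g\,dA$. By \eqref{E:def}, the Taylor coefficients of $T_up$ are $(\ell+1)B(p,z^\ell)$. So the functionals $B(p,\cdot)$ on $\Pol$, with $p\in\Pol$, form a space of finite dimension $\rho$. Suppose that $u\neq0$. Then $\rho\ge1$, because polynomials in $z$ and $\bar z$ are dense in $C(\overline\D)$.

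Take a basis $B(p_1,\cdot),\dots,B(p_\rho,\cdot)$ of this space. By linear independence there are $q_1,\dots,q_\rho\in\Pol$ with $B(p_j,q_k)=\delta_{jk}$. Expanding $B(f,\cdot)$ in the basis gives
\begin{equation}\label{E:expand}
B(f,g)=\sum_{\ell=1}^\rho B(f,q_\ell)\,B(p_\ell,g)
\end{equation}
for $f,g\in\Pol$. The same holds for entire $f,g$, whose Taylor series converge uniformly on $\D$. Consequently the $\rho\times\rho$ matrices
\[\Phi(s,t)=\big[B(e^{sz}p_j,\,e^{tz}q_k)\big]_{j,k},\qquad s,t\in\C,\]
satisfy $\Phi(s,t)=\Phi(s,0)\Phi(0,t)$ and $\Phi(0,0)=I$. Their entries are holomorphic in $s$ and conjugate holomorphic in $t$. Thus
\[E(s)=\det\Phi(s,0)\;\overline{\det\Phi(0,-s)}\]
is an entire function with $E(0)=1$ and $|E(s)|=|\det\Phi(s,-s)|$. But the entries of $\Phi(s,-s)$ are the Fourier integrals
\[\int_\D u\,p_j\,\bar q_k\,e^{2i\operatorname{Im}(sz)}\,dA(z),\]
which tend to $0$ as $|s|\to\infty$ by the Riemann--Lebesgue lemma. Hence $E(s)\to0$ as $|s|\to\infty$, contradicting Liouville's theorem.
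\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f=\phi(r)e^{im\theta}$ be nearly integrable and let $k$ be large. In \eqref{E:def} with $p=z^k$, only the term $\ell=k+m$ survives integration in $\theta$, so
\[T_fz^k=(2k+2m+2)\,\widehat\phi(2k+m+2)\,z^{k+m}.\]
Suppose that $g=\psi(r)e^{in\theta}$ and $f\diamond g=\omega(r)e^{i(m+n)\theta}$ as in Definition \ref{D:diamond}. For large $k$ and $\zeta=2k+m+n+2$, the last formula and \eqref{E:diamond} give
\begin{align*}
T_fT_gz^k&=(\zeta+m+n)\,\widehat\phi(\zeta+n)\cdot(\zeta-m+n)\,\widehat\psi(\zeta-m)\,z^{k+m+n}\\
&=(\zeta+m+n)\,\widehat\omega(\zeta)\,z^{k+m+n}=T_{f\diamond g}z^k.
\end{align*}
Summing over the finitely many pairs of terms of $F_j$ and $G_j$, and over $j$, we find an integer $M\ge0$ such that $z^Mh\in L^1$ and $\sum_jT_{F_j}T_{G_j}z^k=T_hz^k$ for all $k\ge M$. In other words,
\[S(z^Mp)=T_up\quad\text{for all }p\in\Pol,\qquad\text{where }u=(h-H)z^M\in L^1.\]
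By Remark \ref{R:rank}, $S$ has finite rank if and only if $T_u$ does. By Proposition \ref{P:rank}, this happens if and only if $u=0$, that is, $H=h$ almost everywhere.
\end{proof}

\section{Laurent polynomial symbols}

To deduce Theorem B we identify the convolution with the solution of \eqref{E:system}. The verification is that of \cite[Section 3]{LT}.

\begin{proof}[Proof of Theorem B]
The function $h_{a,b}=z^a\diamond\bar z^b$ in \eqref{E:monomials} is smooth on $\C\setminus\{0\}$. Whether or not $a=b$, it satisfies
\[\frac{\partial h_{a,b}}{\partial z}=az^{a-1}z^{-b},\qquad
\frac{\partial h_{a,b}}{\partial\bar z}=\bar z^{-a}\,b\bar z^{\,b-1},\qquad h_{a,b}(1)=1.\]
This is \eqref{E:system} for the single pair $P=z^a$, $Q=z^b$. The convolution and the right sides of \eqref{E:system} are linear in $P$ and conjugate linear in $Q$, so $h=\sum_jP_j\diamond\overline{Q}_j$ solves \eqref{E:system} in general. It is the only solution, because the difference of two solutions has zero differential on the connected set $\C\setminus\{0\}$ and vanishes at $1$. The assertion now follows from Theorem A.
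\end{proof}

\section{Examples}

Formula \eqref{E:monomials} shows that both alternatives in Theorem A occur for monomials.

\begin{example}
We have $z\diamond(z\bar z^2)=2|z|^2-1$ and $z^2\diamond\bar z^3=3\bar z-2/z$, and both functions are integrable. So $T_zT_{z\bar z^2}-T_{2|z|^2-1}$ and $T_{z^2}T_{\bar z^3}-T_{3\bar z-2/z}$ have finite rank. This agrees with the identities in \cite{Ah} and \cite{DQZ}, which show that the ranks are zero and one respectively.
\end{example}

\begin{example}
The function $z\diamond\bar z^3=(3\bar z^2-z^{-2})/2$ is not integrable near the origin. Therefore $T_zT_{\bar z^3}-T_H$ has infinite rank for every $H\in L^1$.
\end{example}

\end{document}
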